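\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\F}{\mathbb F}
\newcommand{\Gr}{\mathcal G}

\begin{document}
\title{On spectra of Koopman and groupoid representations beyond hyperfiniteness.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
Since the work of Kesten and Hulanicki, amenability of a group has been understood as a spectral property: it holds exactly when the regular representation weakly contains the trivial one. It is natural to look for a similar description of hyperfinite group actions.

A measure class preserving action of a countable group $G$ on a standard probability space $(X,\mu)$ gives rise to the Koopman representation $\kappa$ in $L^2(X,\mu)$, the quasi-regular representations $\rho_x$ in $l^2(Gx)$, and the groupoid representation $\pi\cong\int\rho_x\dd\mu(x)$. Dudko and Grigorchuk \cite[Theorem 1]{DG} proved that for an ergodic action and $n\in\mathbb C[G]$ one has $\sigma(\rho_x(n))=\sigma(\pi(n))\subset\sigma(\kappa(n))$ for almost all $x$. They showed that for a non-atomic invariant measure $\kappa$ can be replaced by its restriction $\kappa_0$ to functions of zero mean. They also showed that $\sigma(\kappa(n))=\sigma(\pi(n))$ if the action is hyperfinite. The aim of this paper is to replace the last statement by an estimate valid for every action, and to decide in which sense it has a converse.

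We allow variable coefficients. Let $\mathcal A$ be the $*$-algebra of sums $h=\sum_g h_gg$ with $h_g\in L^\infty(X,\mu)$ and $\sum_g\|h_g\|_\infty<\infty$. All three representations extend to $\mathcal A$. Let $m$ be a symmetric probability measure on $G$ whose support generates $G$. Call $h$ \emph{subordinate} to $m$ if $|h_g|\leqslant m(g)$ for all $g\neq e$. Examples are $m$ itself and the Schr\"odinger type elements $m+V$ with $V\in L^\infty(X,\mu)$. Every $h\in\mathcal A$ has a nonzero multiple subordinate to some $m$.

A \emph{unit field} is a measurable family $\xi$ of nonnegative unit vectors $\xi_x\in l^2(Gx)$. For $0\leqslant f\in L^2(X,\mu)$ set
\begin{gather*}
E(f,\xi)=\tfrac12\sum_{g\in G}m(g)\int_X f(x)\,(\kappa(g)f)(x)\,\|\xi_x-\xi_{g^{-1}x}\|^2\dd\mu(x),\\
\delta(m)=\sup_{f\geqslant0,\ \|f\|=1}\ \inf_\xi E(f,\xi).
\end{gather*}
The number $\delta(m)\in[0,1]$ measures the failure of Reiter's condition along the orbits. For an operator $A$ put $s(A)=\|A^{-1}\|^{-1}$ if $A$ is invertible, and $s(A)=0$ otherwise. Our main result is the following.

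\begin{Th}\label{ThMain}
Consider any measure class preserving action of a countable group $G$ on a standard probability space $(X,\mu)$. Fix $m$ as above and let $\delta=\delta(m)$.

\noindent $1)$ For $h\in\mathcal A$ and almost all $x$ one has $\sigma(\rho_x(h))\subset\sigma(\pi(h))\subset\sigma(\kappa(h))$. The first inclusion is an equality if the action is ergodic. If $\mu$ is non-atomic, then $\sigma(\pi(h))$ lies in the essential spectrum of $\kappa(h)$.

\noindent $2)$ If $h$ is subordinate to $m$, then for all $z\in\mathbb C$
\begin{equation}\label{EqRes}
s(\kappa(h)-z)\leqslant s(\pi(h)-z)\leqslant s(\kappa(h)-z)+\sqrt{2\delta}.
\end{equation}
If $h$ is also self-adjoint, then
\begin{equation}\label{EqMain}
\sigma(\pi(h))\subset\sigma(\kappa(h))\subset\sigma(\pi(h))+[-\sqrt{2\delta},\sqrt{2\delta}\,],
\end{equation}
and the maxima of the two spectra, as well as their minima, differ by at most $\delta$. The last bound is optimal for every action:
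\begin{equation}\label{EqDual}
\sup_{V\in L^\infty(X,\mathbb R)}\big(\max\sigma(\kappa(m+V))-\max\sigma(\pi(m+V))\big)=\delta.
\end{equation}

\noindent $3)$ The following conditions are equivalent:
\begin{itemize}
\item[$(a)$] the action is hyperfinite;
\item[$(b)$] $\delta=0$;
\item[$(c)$] $\sigma(\kappa(h))=\sigma(\pi(h))$ for all $h\in\mathcal A$;
\item[$(d)$] $\max\sigma(\kappa(m+V))=\max\sigma(\pi(m+V))$ for all $V\in L^\infty(X,\mathbb R)$;
\item[$(e)$] the Koopman and groupoid representations are weakly equivalent for every action of a countable group on $X$ with the same orbits as $G$.
\end{itemize}
\end{Th}

This contains all parts of the theorem of Dudko and Grigorchuk, since $\kappa_0(n)$ and $\kappa(n)$ have the same essential spectrum. In Section \ref{SecEx} we show that the exponent $\frac12$ of $\delta$ in \eqref{EqMain} cannot be increased. The best constant in front of $\sqrt\delta$ lies between $1$ and $\sqrt2$; we do not determine it.

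By $(e)$, hyperfiniteness is the weakest condition on the orbits that guarantees the weak equivalence $\kappa\sim\pi$. One would like more, namely that $\kappa\sim\pi$ for the given group alone should imply hyperfiniteness. We show that this is false for every nonamenable group, and even with unitary equivalence in place of weak equivalence.

\begin{Th}\label{ThConv}
$1)$ Let $(G,X,\mu)$ be ergodic and not hyperfinite. Then there are an ergodic action of $G$ on a standard space $Y$, preserving an infinite $\sigma$-finite measure, and an equivariant measure class preserving map $Y\to X$, bijective on each orbit, such that the action on $Y$ is not hyperfinite and
$$\kappa_Y\cong\pi_Y\cong\pi_X^{\oplus\infty}.$$
$2)$ Every countable nonamenable group $G$ has a free ergodic action which is not amenable in the sense of Zimmer and whose Koopman representation is unitarily equivalent to $\lambda_G^{\oplus\infty}$, where $\lambda_G$ is the regular representation.

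\noindent $3)$ The free group of rank two has an ergodic probability measure preserving action which is not hyperfinite and satisfies $\kappa\sim\pi$.
\end{Th}

Kuhn \cite{Kuhn} proved that the Koopman representation of an ergodic amenable action is weakly contained in $\lambda_G$. Counterexamples to the converse were given for particular groups by Anantharaman-Delaroche \cite{AD}. Marrakchi and Vaes \cite[Theorem 6.1]{MV} used Gaussian actions of groups acting on trees to get nonamenable actions with $\kappa$ contained in a multiple of $\lambda_G$. Part $2)$ shows that the converse of Kuhn's theorem holds for amenable groups only. By Hulanicki's criterion the action in $2)$ cannot preserve a finite measure, and the action in $3)$ cannot be free.

We end the paper by answering a question from the introduction of \cite{DG} about the Grigorchuk group $\Gr=\langle a,b,c,d\rangle$, acting on the boundary $\partial T$ of the binary rooted tree. The spectra of the operators $\rho_x(ta+ub+vc+wd)$ were studied in \cite{GLN}, and the coincidence below for $u=v=w$ is due to \cite{DG}.

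\begin{Th}\label{ThGrig}
Let $t,u,v,w\in\mathbb R$ and $x\in\partial T$. The spectra of $\lambda_\Gr(ta+ub+vc+wd)$ and $\rho_x(ta+ub+vc+wd)$ coincide if and only if $t=0$ or $u=v=w$.
\end{Th}

\section{Preliminaries.}
All actions are Borel, and invariant null sets are discarded without mention. Passing to an equivalent measure changes our representations only by a unitary equivalence. We write $1_y$ for the indicator of a point $y$.

\subsection{The three representations.}
Let $\mathcal R$ be the orbit equivalence relation and $r_g(x)=\sqrt{\mathrm d\mu(g^{-1}x)/\mathrm d\mu(x)}$. Let $\mathcal H$ be the Hilbert space of measurable families $\eta=(\eta_x)$, $\eta_x\in l^2(Gx)$, with $\int\|\eta_x\|^2\dd\mu<\infty$. Its elements can be viewed as functions on $\mathcal R$. The representations act in $L^2(X,\mu)$, $\mathcal H$ and $l^2(Gy)$ by
$$(\kappa(g)f)(x)=r_g(x)f(g^{-1}x),\quad(\pi(g)\eta)_x=r_g(x)\eta_{g^{-1}x},\quad(\rho_y(g)v)(x)=v(g^{-1}x).$$
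In each case a bounded function $V$ acts as multiplication by $V(x)$. This defines $U(h)=\sum h_gU(g)$ for $h\in\mathcal A$ and $U=\kappa,\pi,\rho_y$. Multiplication by the square root of the Radon--Nikodym cocycle of $\mathcal R$ identifies $\pi$ with $\int\rho_y\dd\mu(y)$; see \cite[Section 2.2]{DG}. This identification commutes with multiplication by functions, so it is valid on all of $\mathcal A$.

For $f\in L^2(X,\mu)$ and a unit field $\xi$, the vector $f\xi=(f(x)\xi_x)\in\mathcal H$ has norm $\|f\|$. Since $\frac12\|\xi_x-\xi_y\|^2=1-(\xi_x,\xi_y)$, for $f\geqslant0$ we have
\begin{equation}\label{EqE}
E(f,\xi)=(\kappa(m)f,f)-(\pi(m)f\xi,f\xi).
\end{equation}

\subsection{Weak containment and spectra.}
We write $U\prec U'$ if $\|U(n)\|\leqslant\|U'(n)\|$ for all $n\in\mathbb C[G]$. Equivalently, $\sigma(U(n))\subset\sigma(U'(n))$ for all such $n$. The notation $U\sim U'$ means that $U\prec U'\prec U$. Every unitary representation of an amenable group is weakly contained in the regular one.

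For an operator $A$ let $\ell(A)=\inf_{\|v\|=1}\|Av\|$. Then $s(A)=\min(\ell(A),\ell(A^*))$, and $\ell$ and $s$ are $1$-Lipschitz in $A$. If $A$ is self-adjoint, then $s(A-z)$ is the distance from $z$ to $\sigma(A)$. If in addition $A$ acts in an $L^2$-space and preserves the nonnegative functions, then $|(Av,v)|\leqslant(A|v|,|v|)$, and so $\|A\|=\max\sigma(A)$.

\subsection{Hyperfiniteness.}\label{SubsecHyp}
An action is hyperfinite if, modulo a null set, $\mathcal R$ is an increasing union of measurable equivalence relations with finite classes. The theorem of Connes, Feldman and Weiss \cite{CFW} (see also \cite{Kai,KM}) states that this holds if and only if there are measurable families of probability measures $p^k_x$ on $Gx$ with $\|p_x^k-p^k_{gx}\|_1\to0$ for all $g$ and almost all $x$. We also use the following facts from \cite{FM,KM}.
\begin{itemize}
\item Every countable Borel equivalence relation is generated by a countable group. If its classes are infinite, it contains the graph of a Borel involution without fixed points.
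\item A relation is hyperfinite if and only if its restriction to a set meeting almost every class is hyperfinite.
\item A free probability measure preserving action of a nonamenable group is not hyperfinite.
\end{itemize}

Several qualitative statements in Theorem \ref{ThMain} have close antecedents. Part $1)$ and the implication $(a)\Rightarrow(c)$ are in the spirit of Renault's results on ideals of groupoid crossed products \cite{Ren}. The implications from $(c)$ and $(d)$ to $(a)$ are variants of the isoperimetric criterion of Kaimanovich \cite{Kai} and the Kesten type criterion of Pichot \cite{Pi}; see also \cite{AD} and, for invariant measures, \cite{Hayes}. The main new statements are part $2)$ of Theorem \ref{ThMain} and Theorem \ref{ThConv}.

\section{Proof of Theorem \ref{ThMain}.}
The proof is divided into four steps, Propositions \ref{PropIncl}--\ref{PropHyp}.

\subsection{Spectra of orbits inside the Koopman spectrum.}
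The following is a form of the tower argument of \cite{DG}.

\begin{Prop}\label{PropIncl}
Let $h\in\mathcal A$ and $\ell(\pi(h))<c$. Then $\|\kappa(h)f\|\leqslant c\|f\|$ for all $f$ in some nonzero subspace of $L^2(X,\mu)$. If $\mu$ is non-atomic, this subspace can be chosen infinite-dimensional.
\end{Prop}
\begin{proof}
By approximation we may assume that $h$ is a finite sum. We have
\begin{equation}\label{EqEss}
\ell(\pi(h))=\operatorname*{ess\,inf}_y\ \ell(\rho_y(h)).
\end{equation}
The vectors $\rho_y(q)1_y$, where $q\in\mathbb C[G]$ has coefficients in $\mathbb Q+i\mathbb Q$, are dense in $l^2(Gy)$. There are countably many such $q$. Hence for one of them, and for all $y$ in a set $B$ of positive measure,
$$\|\rho_y(hq)1_y\|<c\|\rho_y(q)1_y\|.$$
Let $S\subset G$ be a finite set containing the supports of $q$ and $hq$. Countably many Borel sets separate the points of $X$. We can therefore shrink $B$, keeping its measure positive, so that for any $g,g'\in S$ either $g=g'$ on $B$ or $gB\cap g'B=\varnothing$. In the first case $r_g=r_{g'}$ almost everywhere on $gB$. Changing variables on each of the distinct sets $gB$, we get
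$$\|\kappa(k)\phi\|^2=\int_B|\phi(y)|^2\,\|\rho_y(k)1_y\|^2\dd\mu(y)$$
for $\phi\in L^2(B)$ and every $k\in\mathcal A$ supported on $S$. Take $k=q$ and $k=hq$. We see that $\kappa(q)$ is injective on $L^2(B)$ and that $\kappa(q)L^2(B)$ is the required subspace.
\end{proof}

Applying Proposition \ref{PropIncl} to $h-z$ and its adjoint gives the first inequality in \eqref{EqRes} for every $h\in\mathcal A$. Hence $\sigma(\pi(h))\subset\sigma(\kappa(h))$. A Fredholm operator is bounded below on a subspace of finite codimension. So if $\mu$ is non-atomic and $z\in\sigma(\pi(h))$, then $\kappa(h)-z$ is not Fredholm.

The function $y\mapsto s(\rho_y(h)-z)$ is constant on orbits. By \eqref{EqEss} it is almost everywhere at least $s(\pi(h)-z)$, with equality in the ergodic case. This holds on one set of full measure for all $z\in\mathbb Q+i\mathbb Q$, and then by continuity for all $z$. Part $1)$ is proved.

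\subsection{The reverse estimate.}
We transfer vectors from $\kappa$ to $\pi$ by multiplying them by a unit field. This is analogous to the IMS localization of Schr\"odinger operators.

\begin{Prop}\label{PropRev}
If $h$ is subordinate to $m$, then $\ell(\pi(h))\leqslant\ell(\kappa(h))+\sqrt{2\delta}$. If $h$ is also self-adjoint, then $\max\sigma(\kappa(h))\leqslant\max\sigma(\pi(h))+\delta$.
\end{Prop}
\begin{proof}
Let $f\in L^2(X,\mu)$ be a unit vector and $\xi$ a unit field. Then
$$\pi(h)(f\xi)=(\kappa(h)f)\xi+\zeta,\qquad\zeta_x=\sum_{g\neq e}h_g(x)\,(\kappa(g)f)(x)\,(\xi_{g^{-1}x}-\xi_x).$$
Put $d_g(x)=\|\xi_x-\xi_{g^{-1}x}\|^2$. Since $(\xi_{g^{-1}x}-\xi_x,\xi_x)=-\frac12d_g(x)$, we have
$$|(\pi(h)f\xi,f\xi)-(\kappa(h)f,f)|=|(\zeta,f\xi)|\leqslant E(|f|,\xi).$$
The infimum of the right side over $\xi$ is at most $\delta$. This proves the second claim.

For the first claim, consider the form
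$$\mathcal E(u,v)=\sum_gm(g)\int u\cdot\kappa(g)v\cdot d_g\dd\mu$$
on nonnegative functions. It is symmetric, because $m$ is symmetric and $d_g(gx)=d_{g^{-1}}(x)$. Let $u=|f|$ and $v=\kappa(m)u$. By the Cauchy--Schwarz inequality,
$$\|\zeta_x\|^2\leqslant v(x)\sum_gm(g)\,(\kappa(g)u)(x)\,d_g(x),$$
so $\|\zeta\|^2\leqslant\mathcal E(v,u)$. Now let $F=\sqrt{u^2+v^2}$. Then $\|F\|^2\leqslant2$, and pointwise $v\cdot\kappa(g)u+u\cdot\kappa(g)v\leqslant F\cdot\kappa(g)F$. Therefore
$$\|\zeta\|^2\leqslant\tfrac12\big(\mathcal E(v,u)+\mathcal E(u,v)\big)\leqslant\tfrac12\mathcal E(F,F)=E(F,\xi).$$
The function $F$ does not depend on $\xi$, and $\inf_\xi E(F,\xi)\leqslant\delta\|F\|^2\leqslant2\delta$. Hence $\ell(\pi(h))\leqslant\|\kappa(h)f\|+\sqrt{2\delta}$.
\end{proof}

If $h$ is subordinate to $m$, then so are $h-z$, its adjoint, and $-h$. Thus Proposition \ref{PropRev} and part $1)$ give all of part $2)$ except \eqref{EqDual}.

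\subsection{Optimality at the edge of the spectrum.}
\begin{Prop}\label{PropDual}
The identity \eqref{EqDual} holds.
\end{Prop}
\begin{proof}
Denote its left side by $\Delta$. We already know that $\Delta\leqslant\delta$. Let $\mathcal P\subset L^1(X,\mathbb R)$ be the closed convex set of probability densities. For $u\in\mathcal P$ set
$$\Phi(u)=\sup\{(\pi(m)\eta,\eta):\ \eta\geqslant0,\ \|\eta_x\|^2=u(x)\text{ a.e.}\}=\sup_\xi\,(\pi(m)\sqrt u\,\xi,\sqrt u\,\xi).$$
The function $\Phi$ is continuous, since
$$|\Phi(u)-\Phi(u')|\leqslant2\|\sqrt u-\sqrt{u'}\|_2\leqslant2\|u-u'\|_1^{1/2}.$$
It is also concave. Indeed, let $\eta,\eta'$ be admissible for $u,u'$ and let $0<t<1$. Then $\eta''=(t\eta^2+(1-t)\eta'^2)^{1/2}$, defined pointwise on $\mathcal R$, is admissible for $tu+(1-t)u'$. By the Cauchy--Schwarz inequality,
$$\eta''\cdot\pi(g)\eta''\geqslant t\,\eta\cdot\pi(g)\eta+(1-t)\,\eta'\cdot\pi(g)\eta'$$
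pointwise, and concavity follows by integration.

Replacing $\eta$ by $|\eta|$ does not decrease $(\pi(m+V)\eta,\eta)$. Hence
$$\max\sigma(\pi(m+V))=\sup_{u\in\mathcal P}\Big(\Phi(u)+\int Vu\dd\mu\Big).$$
Extend $\Phi$ by $-\infty$ outside $\mathcal P$ and apply the Fenchel--Moreau duality theorem. For a unit vector $f\geqslant0$ it gives
\begin{align*}
\Phi(f^2)&=\inf_V\Big(\max\sigma(\pi(m+V))-\int Vf^2\dd\mu\Big)\\
&\geqslant\inf_V\Big(\max\sigma(\kappa(m+V))-\int Vf^2\dd\mu\Big)-\Delta\ \geqslant\ (\kappa(m)f,f)-\Delta.
\end{align*}
By \eqref{EqE} this says that $\inf_\xi E(f,\xi)\leqslant\Delta$. Thus $\delta\leqslant\Delta$.
\end{proof}

\subsection{Characterization of hyperfinite actions.}
\begin{Prop}\label{PropHyp}
Conditions $(a)$--$(e)$ are equivalent.
\end{Prop}
\begin{proof}
Suppose that $\mathcal R$ is the increasing union of finite relations $\mathcal R_k$. Let $\xi^k_x$ be the normalized indicator of the $\mathcal R_k$-class of $x$. By dominated convergence $E(f,\xi^k)\to0$ for every $f$. So $(a)$ implies $\delta(m)=0$ for every choice of $m$, and then \eqref{EqRes} gives $(c)$. Clearly $(c)$ implies $(d)$, and $(d)$ implies $(b)$ by \eqref{EqDual}.

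Assume $(b)$, and choose unit fields with $E(1,\xi^k)\leqslant2^{-k}$. Summing over $k$ and using $r_g>0$, we find that $\|\xi_x^k-\xi^k_{g^{-1}x}\|\to0$ almost everywhere for $g\in\supp(m)$. The same then holds for all $g\in G$. The measures $p_x^k=(\xi_x^k)^2$ satisfy the condition of Section \ref{SubsecHyp}, so $(a)$ holds.

Hyperfiniteness depends only on the orbits, so $(a)\Rightarrow(e)$ follows from $(a)\Rightarrow(c)$. Conversely, suppose that $\mathcal R$ is not hyperfinite. Write the union of the infinite orbits as $X'=A\sqcup\tau A$, where $\tau$ is a Borel involution preserving every orbit and fixing $X\setminus X'$. We may assume that $\tau$ preserves $\mu$. The relation $\mathcal R|_A$ is not hyperfinite and is generated by a countable group $G_0$.

Condition $(d)$ fails for the action of $G_0$ on $A$. Add a large constant to the potential and approximate in norm. This gives a finite sum $h=\sum_ic_i1_{B_i}g_i$, with $c_i\in\mathbb R$, $B_i\subset A$ and $g_i\in G_0$, such that $\|\kappa_A(h)\|>\|\pi_A(h)\|$.

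Extend the action of $G_0$ to $X$ so that it commutes with $\tau$ and is trivial outside $X'$. Let $\tau_i$ equal $\tau$ on $B_i\cup\tau B_i$ and the identity elsewhere. The group $H$ generated by $G$, $G_0$ and the $\tau_i$ has the same orbits as $G$. Put
$$n=\tfrac12\sum_ic_i(e-\tau_i)g_i\in\mathbb C[H].$$
The operator $\kappa(n)$ vanishes on $\tau$-even functions. On $\tau$-odd functions, which we identify with their restrictions to $A$, it equals $\kappa_A(h)$. The same description applies in $l^2$ of each orbit. Hence
$$\|\kappa(n)\|=\|\kappa_A(h)\|>\|\pi_A(h)\|=\|\pi(n)\|,$$
and $(e)$ fails.
\end{proof}
This completes the proof of Theorem \ref{ThMain}.

\section{Non-hyperfinite actions with equal spectra.}
Here we prove Theorem \ref{ThConv}. Let $\F$ be the free group on $a,b$. We use Theorem \ref{ThMain} to find a random walk on the orbits with small spectral radius, and then run this walk along the Cayley tree of $\F$. Tree-indexed Markov chains and their transience were studied by Benjamini and Peres \cite{BP}. Passing to a high power of a walk is a device used by Pak and Smirnova-Nagnibeda \cite{PS}. The idea of letting $\F$ enter measurably into an arbitrary nonamenable group goes back to Gaboriau and Lyons \cite{GL}, although we do not use their theorem.

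\subsection{A random walk on the orbits.}
\begin{Lm}\label{LmWalk}
Let $(G,X,\mu)$ be ergodic and not hyperfinite. There exist a probability measure $\nu$ equivalent to $\mu$ and measurable transition probabilities $p(x,y)>0$, $y\in Gx$, with the following properties.
\begin{itemize}
\item The operator $(Pf)(x)=\sum_yp(x,y)f(y)$ is self-adjoint in $L^2(X,\nu)$.
\item The operator $(\mathbf P\eta)_x=\sum_yp(x,y)\eta_y$ in $\mathcal K=\int^\oplus l^2(Gx)\dd\nu(x)$ has norm less than $\frac13$.
\end{itemize}
\end{Lm}
\begin{proof}
Take $m$ with full support. By Theorem \ref{ThMain} there are a bounded function $V$ and a number $c$ such that
$$\beta:=\max\sigma(\pi(m+V))<c<\max\sigma(H),\qquad H=\kappa(m+V).$$
Adding a constant, we may assume that $V\geqslant0$. Then $H$ preserves nonnegative functions and $c>0$.

We first find a nonzero $\phi\geqslant0$ in $L^2(X,\mu)$ with $H\phi\geqslant c\phi$. Put $Q(f)=((H-c)f,f)$, choose $\phi_0\geqslant0$ with $Q(\phi_0)>0$, and let $\phi_{k+1}=\min(\phi_k,c^{-1}H\phi_k)$. On the set where $d=\phi_k-\phi_{k+1}$ is positive we have $(H-c)\phi_k=-cd$. Hence
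$$Q(\phi_{k+1})-Q(\phi_k)=2c\|d\|^2+Q(d)=c\|d\|^2+(Hd,d)\geqslant0.$$
The decreasing sequence $\phi_k$ converges in $L^2$ to a function $\phi$ with $H\phi\geqslant c\phi$. Since $Q(\phi)>0$, this function is nonzero.

Fix $C>\|H\|$ and let $\psi=\sum_{k\geqslant0}C^{-k}H^k\phi$. Then $c\psi\leqslant H\psi\leqslant C\psi$, and $\psi>0$ almost everywhere by ergodicity. The function $W=(\kappa(m)\psi)/\psi$ satisfies $c-V\leqslant W\leqslant C$. With $\epsilon=c-\beta$ we get the operator inequalities
$$\pi(m)\leqslant\beta-V\leqslant W-\epsilon.$$
Testing them on nonnegative vectors shows that $W\geqslant\epsilon$. It follows that $W^{-1/2}\pi(m)W^{-1/2}\leqslant1-\epsilon/C$. This self-adjoint operator preserves nonnegative functions, so its norm is at most $1-\epsilon/C$.

Scale $\psi$ so that $\nu=W\psi^2\mu$ is a probability measure, and define
$$p_1(x,y)=\frac1{W(x)\psi(x)}\sum_{g:\ g^{-1}x=y}m(g)\,(\kappa(g)\psi)(x).$$
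These are positive transition probabilities. Multiplication by $W^{1/2}\psi$ maps $L^2(X,\nu)$ unitarily onto $L^2(X,\mu)$, and $\mathcal K$ unitarily onto $\mathcal H$. It takes the two operators defined by $p_1$ to $W^{-1/2}\kappa(m)W^{-1/2}$ and $W^{-1/2}\pi(m)W^{-1/2}$. A sufficiently high power of $p_1$ is the required kernel.
\end{proof}

\subsection{Construction of the extension.}
Take the Cayley tree of $\F$ with edges $\{w,wa\}$ and $\{w,wb\}$. We define a probability measure $\mathbb P$ on the space $\Omega$ of configurations $\omega=(x_w,u_w)_{w\in\F}$, where $x_w\in X$ and $u_w\in[0,1]$. The point $x_e$ has distribution $\nu$. Moving away from $e$, each $x_w$ is obtained from its predecessor by an independent step of the walk $p$. The labels $u_w$ are uniformly distributed and are independent of each other and of the points.

Self-adjointness of $P$ means that the walk is reversible. So $\mathbb P$ does not depend on the choice of the root, and it is invariant under the shift $(v\omega)_w=\omega_{v^{-1}w}$. The labels are almost surely distinct, so this action of $\F$ is free.

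The action is also ergodic. Let $\phi,\phi'$ be bounded real functions of the coordinates with $|w|\leqslant R$. For $k>2R$ the Markov property gives
$$\mathbb E\big[\phi(\omega)\phi'(a^{-k}\omega)\big]=(\tilde\phi,P^{k-2R}\tilde\phi'),$$
where $\tilde\phi$ and $\tilde\phi'$ are the conditional expectations of $\phi$ and $\phi'$ given $x_{a^R}$ and $x_{a^{-R}}$ respectively. If $Pf=f$ in $L^2(X,\nu)$, then $\int\sum_yp(x,y)|f(x)-f(y)|^2\dd\nu=0$, so $f$ is $G$-invariant and hence constant. By the mean ergodic theorem, the Ces\`aro averages of the correlations above tend to $\mathbb E\phi\cdot\mathbb E\phi'$. Thus $a$ acts ergodically.

There are $4\cdot3^{k-1}$ words of length $k\geqslant1$, so $\Lambda=\sum_{w\in\F}\|\mathbf P\|^{|w|}$ is finite. For nonnegative $\eta\in\mathcal K$ we have
\begin{equation}\label{EqGreen}
\sum_{w\in\F}\mathbb E\,(\eta_{x_e},\eta_{x_w})=\sum_{w\in\F}(\eta,\mathbf P^{|w|}\eta)\leqslant\Lambda\|\eta\|^2.
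\end{equation}
Taking $\eta_x=1_x$ gives $\sum_w\mathbb P(x_w=x_e)<\infty$. By invariance, almost surely the map $w\mapsto x_w$ is finite-to-one.

Let $Z=\{(\omega,y):y\in Gx_e\}$, with the product of $\mathbb P$ and the counting measure. The group $\F$ acts on $\omega$ and the group $G$ acts on $y$. These actions commute and preserve the measure.

Enumerate $G=\{g_1=e,g_2,\ldots\}$. Given $(\omega,y)\in Z$, take the least $i$ such that $g_iy$ is one of the points $x_w$. Among the finitely many $w$ with $x_w=g_iy$, let $w(\omega,y)$ be the one with the smallest label. Then $w(v\omega,y)=v\,w(\omega,y)$. So $D=\{(\omega,y):w(\omega,y)=e\}$ is a measurable fundamental domain for $\F$. Define
$$Y=Z/\F,$$
with the measure taken from $D$. This measure does not depend on the choice of fundamental domain, so it is $G$-invariant.

\begin{Prop}\label{PropExt}
The action of $G$ on $Y$ is ergodic and not hyperfinite. The map $Y\to X$, $[\omega,y]\mapsto y$, is equivariant, measure class preserving and bijective on each orbit.
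\end{Prop}
\begin{proof}
A $G$-invariant subset of $Y$ corresponds to an $\F$-invariant subset of $\Omega$. This gives ergodicity. For $A\subset X$, the set $\{(\omega,y):y\in A\}$ has measure $\int|Gx\cap A|\dd\nu(x)$, which vanishes exactly when $\mu(A)=0$. Since $\F$ acts freely on $\Omega$, the equality $[\omega,gy]=[\omega,y]$ holds exactly when $gy=y$. So the map is bijective on orbits.

Let $\Omega_0=\{\omega:(\omega,x_e)\in D\}$. Given all the points $x_w$, this event has conditional probability $1/|\{w:x_w=x_e\}|>0$. The map $j(\omega)=[\omega,x_e]$ is a measure preserving injection of $\Omega_0$ into $Y$. The points $j(\omega)$ and $j(\omega')$ lie in one $G$-orbit if and only if $\omega'\in\F\omega$. By Section \ref{SubsecHyp}, the restriction of the $\F$-orbit relation to $\Omega_0$ is not hyperfinite. Hence neither is the action on $Y$.
\end{proof}

\subsection{The representations of the extension.}
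\begin{Prop}\label{PropRep}
Both $\kappa_Y$ and $\pi_Y$ are unitarily equivalent to $\pi_X^{\oplus\infty}$.
\end{Prop}
\begin{proof}
Let $\pi'=\int\rho_x\dd\nu(x)$ act in $\mathcal K$. Then $\pi'\cong\pi_X$. We regard functions on $Y$ as $\F$-invariant functions on $Z$. For $\phi\in L^\infty(\Omega)$ and $\eta\in\mathcal K$ put
$$(T_\phi\eta)(\omega,y)=\sum_{w\in\F}\phi(w^{-1}\omega)\,\eta_{x_w}(y).$$
This is the sum of the $\F$-translates of the function $\phi(\omega)\eta_{x_e}(y)$. Unfolding the integral over $D$ to an integral over $Z$, we obtain
\begin{equation}\label{EqUnfold}
(T_\phi\eta,T_{\phi'}\eta')=\sum_{w\in\F}\mathbb E\Big[\phi(\omega)\overline{\phi'(w^{-1}\omega)}\,(\eta_{x_e},\eta'_{x_w})\Big].
\end{equation}
For nonnegative functions this is Tonelli's theorem. Together with \eqref{EqGreen} it shows that the series defining $T_\phi\eta$ converges absolutely almost everywhere, that $\|T_\phi\|\leqslant\sqrt\Lambda\,\|\phi\|_\infty$, and that \eqref{EqUnfold} holds in general. Clearly $T_\phi$ intertwines $\pi'$ with $\kappa_Y$.

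Suppose that $f\in L^2(Y)$ is orthogonal to the ranges of all $T_\phi$. Take $\eta_x=1_{gx}$ and unfold again. We get $\mathbb E\big[\phi(\omega)\overline{f(\omega,gx_e)}\big]=0$ for all $\phi$ and $g$, so $f=0$. By separability, the ranges of countably many $T_\phi$ span a dense subspace. Multiplying these operators by small constants, we combine them into a bounded intertwiner from $\pi'^{\oplus\infty}$ to $\kappa_Y$ with dense range. Its polar decomposition shows that $\kappa_Y$ is contained in $\pi'^{\oplus\infty}$.

Next, let $\chi_1,\chi_2,\ldots$ be bounded orthonormal functions on $[0,1]$ with zero mean, and put $\phi_i(\omega)=\chi_i(u_e)$. For these functions the terms of \eqref{EqUnfold} with $w\neq e$ vanish, by independence of the labels. So the $T_{\phi_i}$ are isometries with orthogonal ranges, and $\pi'^{\oplus\infty}$ is contained in $\kappa_Y$. Two unitary representations, each contained in the other, are equivalent. Hence $\kappa_Y\cong\pi_X^{\oplus\infty}$.

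Finally, the quasi-regular representation of the point $[\omega,y]$ is $\rho_y$. Disintegrating over $X$, with fibres $Y_x$, we get $\pi_Y\cong\int\rho_x\otimes1_{L^2(Y_x)}\dd\mu(x)$. For almost every $x$ the conditional measure on $j(\Omega_0)\cap Y_x$ is nonzero, and it is non-atomic because of the labels. So $L^2(Y_x)$ is infinite-dimensional and $\pi_Y\cong\pi_X^{\oplus\infty}$.
\end{proof}

The orbits in $X$ are infinite, so $\pi_X$ has no nonzero invariant vectors. Therefore the measure of $Y$ is infinite, and part $1)$ of Theorem \ref{ThConv} is proved.

For part $2)$, apply part $1)$ to the Bernoulli shift on $X=[0,1]^G$. It is free, ergodic and not hyperfinite, and $\pi_X\cong\lambda_G^{\oplus\infty}$. The resulting action on $Y$ is free and not hyperfinite. By \cite{CFW} it is not amenable.

\subsection{An example with a finite invariant measure.}
To prove part $3)$ we attach rare large finite graphs to the orbits, as in Kaimanovich's examples of non-hyperfinite relations with F\o lner orbits \cite{Kai}. Let $N_1>N_2>\cdots$ be normal subgroups of finite index in $\F$ such that every subgroup of finite index contains one of them. Put $Z_j=\F/N_j$. By a theorem of Lubotzky and Shalom \cite{LS}, every unitary representation of $\F$ is weakly contained in $\bigoplus_jl^2(Z_j)$.

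Take a free ergodic probability measure preserving action of $\F$ on $(X_0,\mu_0)$. Choose disjoint sets $A_j\subset X_0$ of positive measure with $\sum_j|Z_j|\mu_0(A_j)<\infty$. Give
$$X=X_0\sqcup\bigsqcup_j(A_j\times Z_j)$$
its natural finite measure, normalized. Let $a_0,b_0$ act on $X_0$ as the given generators, and on $A_j\times Z_j$ by translation of the second coordinate. Let $\iota$ exchange $x$ and $(x,e)\in A_j\times Z_j$ for all $x\in A_j$ and all $j$, and fix the other points. Define a measure preserving action of $\F$ on $X$ by $a=a_0\iota$ and $b=b_0$.

For $x\in A_j$, this inserts one $a_0$-cycle of $\{x\}\times Z_j$ between $x$ and $a_0x$. The set $\{x\}\times Z_j$ stays connected and has no other edges to the outside. So $X_0$ meets every orbit, and the relation induced on $X_0$ is the original one. The new action is therefore ergodic and not hyperfinite.

Almost every orbit $\F y$ contains a set $\{x\}\times Z_j$ for each $j$. Lift a unit vector of $l^2(Z_k)$ to such a set with $j\geqslant k$, and normalize it. This lifting is isometric and intertwines the action of $b$. It intertwines the action of $a$ with an error at most $(2|Z_k|/|Z_j|)^{1/2}$, since only one edge was redirected. Letting $j\to\infty$ gives $l^2(Z_k)\prec\rho_y$ for every $k$. Hence $\kappa\prec\rho_y$, and $\kappa\sim\pi$ by part $1)$ of Theorem \ref{ThMain}. This completes the proof of Theorem \ref{ThConv}.

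\section{Examples and proof of Theorem \ref{ThGrig}.}\label{SecEx}
\subsection{Free measure preserving actions.}
For a free action preserving $\mu$ one has
$$\delta(m)=1-\|\lambda_G(m)\|.$$
Indeed, taking $V=0$ in \eqref{EqDual} gives the lower bound. For the upper bound, take a nonnegative unit vector $v\in l^2(G)$ and put $\xi_x(kx)=v(k^{-1})$ for $k\in G$. Then $(\xi_x,\xi_{g^{-1}x})=(\lambda_G(g)v,v)$, so $E(f,\xi)\leqslant1-(\lambda_G(m)v,v)$ for every unit vector $f\geqslant0$.

Thus $1\in\sigma(\kappa(m))$ lies at distance exactly $\delta$ from $\sigma(\pi(m))$. For simple random walks on free groups of large rank, $\delta$ is close to $1$. So $\sqrt{2\delta}$ in \eqref{EqMain} cannot be replaced by $C\sqrt\delta$ with $C<1$.

\subsection{The square root is necessary.}
\begin{Prop}
There are ergodic probability measure preserving actions and finitely supported measures $m$, with $\delta(m)>0$ arbitrarily small, such that $0\in\sigma(\kappa(m))$ and the distance from $0$ to $\sigma(\pi(m))$ is at least $\frac23\sqrt{\delta(m)}$.
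\end{Prop}
\begin{proof}
Let $A,B$ be cyclic groups of order $N$. Let $\Gamma=A*B$ act freely and ergodically on a probability space $X_0$, preserving the measure. Put $X=X_0\times\{1,\ldots,n\}$, where $n\geqslant4$ is even. Let $\tau$ act on the second coordinate as $(1\ 2)(3\ 4)\cdots(n-1\ \,n)$. For $\alpha\in A$ and $\beta\in B$, let $t_{\alpha,\beta}$ act as $\alpha$ on level $1$, as $\beta$ on level $n$, and as $(2\ 3)\cdots(n-2\ \,n-1)$ on the other levels. Let $G$ be generated by these maps, and set
$$m=\tfrac12\tau+\tfrac1{2N^2}\sum_{\alpha,\beta}t_{\alpha,\beta}.$$

To bound $\delta$, let $\theta_k=\frac{\pi(k-1)}{2(n-1)}$ and
$$\xi_{(x,k)}=N^{-1/2}\big(\cos\theta_k\cdot1_{Ax\times\{1\}}+\sin\theta_k\cdot1_{Bx\times\{n\}}\big).$$
Then $(\xi_y,\xi_{gy})\geqslant\cos\frac{\pi}{2(n-1)}$ for all $y\in X$ and $g\in\supp(m)$. Hence $\delta\leqslant\frac{\pi^2}{8(n-1)^2}$.

Denote by $J(P,Q)$ the tridiagonal $n\times n$ matrix with off-diagonal entries $\frac12$ and diagonal $(\frac12P,0,\ldots,0,\frac12Q)$. On functions of the second coordinate, $\kappa(m)$ is $J(1,1)$. Its eigenvalues are $\cos\frac{\pi j}n$, $0\leqslant j<n$, so $0\in\sigma(\kappa(m))$.

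The operator $\pi(m)$ is a multiple of $J(P_A,P_B)$, where $P_A$ and $P_B$ are the averaging projections over $A$ and $B$ in $l^2(\Gamma)$. The number $N\|P_AP_B\|$ is the norm of the adjacency operator of the $N$-regular Bass--Serre tree, which is $2\sqrt{N-1}$. So as $N\to\infty$, the projection $P_B$ is within $o(1)$ of a projection $Q$ orthogonal to $P_A$. One can take for $Q$ the spectral projection of $(1-P_A)P_B(1-P_A)$ for $[\frac12,1]$.

The operator $J(P_A,Q)$ is a direct sum of copies of $J(0,0)$, $J(1,0)$ and $J(0,1)$. Their eigenvalues are $\cos\frac{\pi j}{n+1}$ and $\cos\frac{\pi(2j-1)}{2n+1}$, $1\leqslant j\leqslant n$. All of these have modulus at least $\sin\frac\pi{4n+2}$. So the distance from $0$ to $\sigma(\pi(m))$ is at least $\sin\frac\pi{4n+2}-o(1)$, and in particular $\delta>0$ for large $N$. The ratio of $\sin\frac\pi{4n+2}$ to $\frac\pi{\sqrt8(n-1)}$ tends to $1/\sqrt2>\frac23$. It remains to take $n$ large and then $N$ large.
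\end{proof}

\subsection{Cayley and Schreier spectra of $\Gr$.}
The generator $a$ changes the first letter of a binary sequence, and $b=(a,c)$, $c=(a,d)$, $d=(e,b)$. The group $\Gr$ is amenable and level-transitive, and its abelianization is $(\mathbb Z/2)^3$ with basis $a,b,c$; see \cite[Chapter VIII]{dlH}. The recursions show that the orbits of the Klein group $K=\{e,b,c,d\}$ on $\partial T$ have at most two points. They also show that $d$, $c$, $b$ fix pointwise the $K$-invariant cylinders with prefixes $0$, $10$, $110$ respectively.

Let $\chi_0$ be the trivial character of $K$. For $g\in\{b,c,d\}$ let $\chi_g$ be the character with kernel $\{e,g\}$.

\begin{proof}[Proof of Theorem \ref{ThGrig}]
Write $q=ub+vc+wd$ and $n=ta+q$. By amenability, $\sigma(\rho_x(n))\subset\sigma(\lambda_\Gr(n))$. If $t=0$, the spectra coincide, because all four characters of $K$ occur in $l^2(\Gr x)$.

Let $u=v=w$. As in \cite{DG}, write $b+c+d=e+2U$, where $U\in\mathbb C[\Gr]$ is a self-adjoint unitary. Every representation of $\Gr$ gives a representation of the infinite dihedral group through $a$ and $U$. The operator $\rho_x(U)$ is the permutation which exchanges the points of each two-point $K$-orbit. So $\rho_x$ gives a transitive action of the dihedral group on an infinite set. Its Schreier graph contains arbitrarily long segments of the Cayley graph. This representation therefore weakly contains the regular representation, and hence every representation, of the dihedral group. Thus $\sigma(\lambda_\Gr(n))\subset\sigma(\rho_x(n))$.

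Now let $t\neq0$ and suppose that $u,v,w$ are not all equal. Then $\chi_b(q),\chi_c(q),\chi_d(q)$ are not all equal. Replacing $n$ by $-n$ if necessary, we may assume that $\chi_0(q)<M$, where $M=\max_\chi\chi(q)$. Choose $g\in\{b,c,d\}$ with $\chi_g(q)<M$, and let $C$ be the cylinder above that is fixed by $g$. Some character of $\Gr$ takes the value $|t|+M$ at $n$. By amenability, $|t|+M\in\sigma(\lambda_\Gr(n))$.

Suppose that $|t|+M\in\sigma(\rho_x(n))$. We have $\rho_x(ta)\leqslant|t|$ and $\rho_x(q)\leqslant M$, and both operators have finite spectrum. So there are unit vectors $f_k$ in the $M$-eigenspace of $\rho_x(q)$ with $\|\rho_x(a)f_k-\operatorname{sign}(t)f_k\|\to0$. Since $\chi_0(q)<M$, each $f_k$ has zero sum over every $K$-orbit. Hence $|f_k|$ is $K$-invariant. Only $\chi_0$ and $\chi_g$ occur in $l^2(\Gr x\cap C)$, so $f_k$ vanishes on $C$.

Thus the vectors $|f_k|$ are almost invariant under $\Gr$ and vanish on $C$. Finitely many translates $g_iC$ cover $\partial T$, and therefore
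$$1=\|f_k\|\leqslant\sum_i\big\|\,|f_k|-\rho_x(g_i)|f_k|\,\big\|\to0.$$
This contradiction shows that the two spectra differ.
\end{proof}

\end{document}
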